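# Mean reflected BSDEs with monotone constraints: well-posedness, penalization and particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness for BSDEs with one or two mean reflections, with no Lipschitz hypothesis on the constraints. This covers Value-at-Risk and every real-valued monetary risk measure on $L^2$ with the Fatou property. Penalization converges in the same generality. We then prove propagation of chaos for nonlinear constraints and drivers depending on $z$. For bi-Lipschitz losses, $Y$ converges at the optimal rate $N^{-1/2}$ under square integrability alone. The exactly reflected particle system is well posed for smooth constraints and bounded data, and solvable for Markovian data. It can have $2^N-2$ solutions for a concave, piecewise linear loss.

## 1. Introduction

A mean reflected BSDE is an equation
$$Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s+K_T-K_t \tag{1}$$
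in which a deterministic function $K$ acts minimally to enforce a constraint such as $E L(t,Y_t)\le 0\le E R(t,Y_t)$. To our knowledge, the theory has so far been subject to three restrictions.

*Regularity of the constraint.* Briand, Elie and Hu [1] introduced the one-sided equation. They name risk measure constraints as their main motivation, and list $P(Y_t\ge a_t)\ge p_t$ as a typical example. Their theorem requires the smallest shift making a position acceptable to be Lipschitz in $L^1$. This holds for bi-Lipschitz losses and fails for quantiles. The two-sided theorems of Falkowski–Słomiński [8] and Li [14], and the extensions to other drivers [10, 11, 18], use the same kind of hypothesis.

*Penalization.* Convergence is known for linear constraints [1, 14, 18]. The lack of a comparison theorem is described as an obstacle in [1, §3.4] and [15, Remark 3.11].

*Particles.* Briand and Hibon [2] proved well-posedness and propagation of chaos for the particle system when either $f$ is independent of $z$ or the loss is linear. The later papers [16, 17] retain this restriction. For nonlinear losses, the $\mathcal S^2$-error in $Y$ obtained in [2] is $O(N^{-1/2})$ if the loss is $C^2$ with bounded derivatives and $\sup_tE|Z_t|^4<\infty$. For bi-Lipschitz losses it is $O(N^{-1/4})$, under moment conditions of order greater than four. (Reflection along the Lions derivative of the constraint, studied in [3], is a different equation.)

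Theorems 1, 2 and 3 remove these three restrictions. Theorem 4 treats the solvability of the exactly reflected particle system. In particular, it shows that the uniqueness theorem of [2] is false for drivers depending on $z$, and is restored for smooth losses and bounded data.

Two observations drive the proofs.

- A deterministic perturbation of $K$ changes $Y$ by a bounded amount, even for unbounded data. Monotone constraints are automatically Lipschitz for bounded perturbations.
- The common reflection of $N$ particles creates a martingale whose energy is bounded uniformly in $N$. Each driver sees only one of its $N$ components.

Our drivers are Lipschitz and do not depend on the law of the solution. We do not prove that the exactly reflected particle system is solvable for all non-Markovian $L^2$ data. Theorem 3 also covers the penalized particle system, which is always well posed.

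## 2. Results

Let $B$ be a $d$-dimensional Brownian motion with its augmented filtration, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Let $\mathcal S^2$ be the space of continuous adapted processes with square integrable supremum, and $\mathcal H^2$ the space of progressive processes in $L^2(dt\otimes P)$. Throughout, $\xi\in L^2(\mathcal F_T)$, and $f$ is progressive and $\lambda$-Lipschitz in $(y,z)$, with $f^0=f(\cdot,0,0)\in\mathcal H^2$.

We use existence, uniqueness and comparison for Lipschitz BSDEs [7]. We also use the *standard estimate*: if $(D,H)\in\mathcal S^2\times\mathcal H^2$ satisfies $-dD=\varphi\,dt-H\,dB$, $D_T=0$ and $|\varphi|\le\lambda(|D|+|H|)+g$, then
$$E\Big[\sup_tD_t^2+\int_0^T|H|^2dt\Big]\le C(\lambda,T)\,E\int_0^Tg^2dt .$$
The constant does not depend on the dimension of the Brownian motion.

### 2.1 The equation

A map $\rho:L^2(\mathcal F_T)\to\mathbb R$ is *monetary* if it is nonincreasing and $\rho(X+m)=\rho(X)-m$ for $m\in\mathbb R$. These two properties imply
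$$|\rho(X)-\rho(X')|\le\|X-X'\|_\infty. \tag{2}$$
Let $\rho_t\le\sigma_t$ be monetary maps. The constraint is
$$\rho_t(Y_t)\le0\le\sigma_t(Y_t),\qquad 0\le t\le T. \tag{3}$$
Thus $[\rho_t(X),\sigma_t(X)]$ is the set of shifts making $X$ acceptable. We allow the *one-sided case* $\sigma\equiv+\infty$, in which all regularity conditions and error terms involving $\sigma$ are omitted.

A **solution** is a triple $(Y,Z,K)$ satisfying (1) and (3) with the following properties. The function $K$ is deterministic, bounded and right-continuous, with $K_0=0$. We have $Y+K\in\mathcal S^2$ and $Z\in\mathcal H^2$. For all $s<t$,
$$\sup_{v\in[s,t)}\rho_v(Y_v)<0\ \Rightarrow\ K_t\le K_s,\qquad \inf_{v\in[s,t)}\sigma_v(Y_v)>0\ \Rightarrow\ K_t\ge K_s. \tag{4}$$
The usual Skorokhod conditions imply (4). In the one-sided case, (4) makes $K$ nondecreasing.

A pair $(\ell,u)$ of extended real functions on $[0,T]$ is *admissible* if $\ell$ is lower semicontinuous, $u$ is upper semicontinuous, and $\ell\le\phi\le u$ for some continuous real function $\phi$. Our hypothesis is:

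**(H)** $\rho_T(\xi)\le0\le\sigma_T(\xi)$, and $t\mapsto(\rho_t(X_t),\sigma_t(X_t))$ is admissible for every $X\in\mathcal S^2$.

Admissibility holds in the following examples.

**A. Losses.** Let $L\le R$ be possibly random functions, continuous in $(t,x)$ and strictly increasing in $x$. Suppose $|L|+|R|\le\Xi+Cx^2$ with $\Xi\in L^1$, and that $x\mapsto EL(t,x)$ and $x\mapsto ER(t,x)$ change sign for each $t$. Let $\rho_t(X)$ and $\sigma_t(X)$ be the zeros of $m\mapsto ER(t,X+m)$ and $m\mapsto EL(t,X+m)$.

For $X\in\mathcal S^2$, the functions $ER(t,X_t+m)$ and $EL(t,X_t+m)$ are jointly continuous and strictly increasing in $m$. They change sign by monotone convergence. Their zeros are therefore continuous in $t$.

**B. Quantiles.** Consider $P(Y_t\ge a_t)\ge p_t$ and, optionally, $P(Y_t>b_t)\le q_t$. Here $a<b$ and $0<p<q<1$ are continuous. With $Q_X^\pm$ the upper and lower quantile functions,
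$$\rho_t(X)=a_t-Q_X^+(1-p_t),\qquad\sigma_t(X)=b_t-Q_X^-(1-q_t).$$
By Fatou's lemma, the set of $(t,m)$ for which $X_t+m$ satisfies a given one of the two constraints is closed. This gives the semicontinuity. For any smooth $c$ with $a<c<b$, the functional
$$\phi_t(X)=c_t-\frac1{q_t-p_t}\int_{1-q_t}^{1-p_t}Q_X^-(v)\,dv \tag{5}$$
is continuous on $[0,T]\times L^2$ and lies between $\rho$ and $\sigma$.

**C. Risk measures.** Consider $\varrho(Y_t)\le a_t$ with $a$ continuous. Suppose $\varrho$ is monetary and has the Fatou property, that is, it is lower semicontinuous under almost sure convergence dominated in $L^2$. Then $t\mapsto\varrho(X_t)$ is lower semicontinuous and bounded above by $\varrho(-\sup_t|X_t|)$.

For a solution, we write
$$k_t=K_T-K_t,\qquad X=Y-k,\qquad\ell_t=\rho_t(X_t),\qquad u_t=\sigma_t(X_t). \tag{6}$$

**Theorem 1.** *Under (H) there is exactly one solution. If $\ell$ and $u$ are continuous, so is $K$. If moreover $\ell<u$, then $K$ has bounded variation, $dK^+$ is carried by $\{\rho_t(Y_t)=0\}$, and $dK^-$ is carried by $\{\sigma_t(Y_t)=0\}$.*

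Example A with $L<R$ contains the main theorem of [14]. In Example B, jumps do occur. For $d=1$, $f=0$, $\xi=-1_{\{B_T<0\}}$ and the constraint $P(Y_t\ge0)\ge\frac12$, one finds $K_t=\frac121_{\{t=T\}}$.

For penalization we use the *shift penalty* $\pi_t(X)=\rho_t(X)^+-\sigma_t(X)^-$. In Example A we also allow the *loss penalty* $\pi_t(X)=(ER(t,X))^--(EL(t,X))^+$.

**Theorem 2.** *Assume (H). For either penalty and each $n\ge1$, equation (1) with $K^n_t=n\int_0^t\pi_s(Y^n_s)\,ds$ has a unique solution $(Y^n,Z^n)\in\mathcal S^2\times\mathcal H^2$. For every $t$,*
$$\|Y^n_t-Y_t\|_\infty+|K^n_t-K_t|+\|Z^n-Z\|_{\mathcal H^2}\longrightarrow0 .$$
*If $\ell,u$ are continuous, with common modulus of continuity $\omega$, the convergence is uniform in $t$. For the shift penalty the error is then at most $C(\lambda,T)\,\omega(1/n)$.*

### 2.2 Particles

Let $\mathcal W_2$ be the quadratic Wasserstein distance. We use two further hypotheses.

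**(P)** The maps $\rho_t(X),\sigma_t(X)$ depend only on $t$ and the law of $X$, are continuous in $t$, and are bounded in absolute value by $C(1+\|X\|_2)$. There are $\kappa>0$ and a Lipschitz function $\phi$ on $[0,T]\times L^2$ such that
$$\phi_t(X+m)=\phi_t(X)-m,\qquad\rho+\kappa\le\phi\le\sigma-\kappa .$$

**(C)** The maps $\rho,\sigma$ are jointly continuous in time and $\mathcal W_2$ at each point $(t,\operatorname{Law}Y_t)$.

In the one-sided case $\phi$ always exists: take $\phi(X)=1-EX+C(1+\|X-EX\|_2)$.

Example B with constant levels satisfies (P), by (5). It satisfies (C) when the relevant quantiles of each $Y_t$ are unique, for instance when each $Y_t$ has connected support.

Both hypotheses hold in the **bi-Lipschitz case**
$$R(t,x)=h_1(x)-a_t,\qquad L(t,x)=h_2(x)-b_t,\qquad R-L\ge3\kappa'>0,$$
where $h_1,h_2$ are deterministic, increasing and bi-Lipschitz, and $a,b$ are continuous. Here we take for $\phi_t(X)$ the root $m$ of $Eh_1(X+m)=c_t$, where $c$ is smooth and $a+\kappa'\le c\le a+2\kappa'$.

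Identify $y\in\mathbb R^N$ with a random variable taking the values $y_i$ on $N$ fixed disjoint events of probability $1/N$. This defines $\rho_t(y)$, $\sigma_t(y)$, $\phi_t(y)$ and the shift penalty $\pi_t(y)$. They are continuous in $(t,y)$, by (P) and (2). Put $\mathbf 1=(1,\dots,1)$ and
$$|y|_N^2=\frac1N\sum_iy_i^2,\qquad|\mathbf Z|_N^2=\frac1N\sum_{i,j}|Z^{ij}|^2 .$$

Let $(B^i,\xi^i,f^i,\bar Y^i,\bar Z^i)$ be independent copies of $(B,\xi,f,Y,Z)$. Let $\mathbf B=(B^1,\dots,B^N)$ and $\bar{\mathbf Z}=\operatorname{diag}(\bar Z^i)$. In the filtration of $\mathbf B$, consider
$$Y^i_t=\xi^i+\eta+\int_t^Tf^i(s,Y^i_s,Z^{ii}_s)\,ds-\sum_j\int_t^TZ^{ij}_s\,dB^j_s+K^N_T-K^N_t. \tag{7}$$
Here $\eta=\pi_T(\xi^1,\dots,\xi^N)$ is the smallest shift making the terminal vector acceptable. We require $(\mathbf Y,\mathbf Z)\in\mathcal S^2\times\mathcal H^2$, and that $K^N$ be continuous, adapted and of finite variation, with $K_0^N=0$. There is one system for each *level* $n\in[1,\infty]$.

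- For $n<\infty$, we require $dK^N=n\pi_t(\mathbf Y_t)\,dt$. By (2) this is a Lipschitz BSDE, so it has a unique solution.
- For $n=\infty$, we require $\rho_t(\mathbf Y_t)\le0\le\sigma_t(\mathbf Y_t)$, with $dK^{N,+}$ carried by $\{\rho_t(\mathbf Y_t)=0\}$ and $dK^{N,-}$ by $\{\sigma_t(\mathbf Y_t)=0\}$. For a one-sided loss constraint, this is the system of [2].

**Theorem 3.** *Assume (H), (P) and (C). Then $\ell,u$ are continuous; let $\omega$ be their modulus of continuity. There are a constant $C$ and a sequence $\varepsilon_N\to0$ such that, with $\Delta=\varepsilon_N+\omega(1/n)$, every solution of (7) at any level $n\in[1,\infty]$ satisfies*
$$\frac1N\sum_iE\sup_t|Y^i_t-\bar Y^i_t|^2\le C\Delta^2,$$
$$\Big\|\Big(\int_0^T|\mathbf Z-\bar{\mathbf Z}|_N^2\,dt\Big)^{1/2}+\sup_t|K^N_t-K_t|\Big\|_{L^r}\le C\Delta^{1/2}.$$
*Here $r=1$ in general and $r=2$ in the one-sided case. In the bi-Lipschitz case one can take $\varepsilon_N=N^{-1/2}$.*

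When (7) has a unique solution, that solution is exchangeable, so the first bound holds for each $i$. The rate for $Y$ is optimal: for $d=1$, $f=0$, $\xi=B_T$ and the constraint $EY_t\ge0$, we have $E|Y_T^i-\bar Y_T^i|^2=T/(2N)$. We do not claim that the rate for $(Z,K)$ is optimal.

**Theorem 4.** *Assume (P), and let $n=\infty$.*

*(a) If $\xi$ and $f^0$ are bounded and $\rho,\sigma$ are $C^3$ on $[0,T]\times\mathbb R^N$, then (7) has exactly one solution.*

*(b) If $\xi=g(B_T)$ and $f=\tilde f(t,B_t,y,z)$ with $g,\tilde f$ Borel, then (7) has a solution.*

*(c) Let $d=1$ and $N\ge2$, and take the constraint $E\min(Y_t,2Y_t)\ge0$. There are arbitrarily small $T$ and a progressive process $\alpha$ with $|\alpha|\le1$ such that, for $\xi=0$ and $f=\alpha_t+z-2$, system (7) has at least $2^N-2$ solutions.*

By the implicit function theorem, the smoothness in (a) holds in the bi-Lipschitz case when $h_1,h_2,a,b$ are $C^3$. No convexity is needed. In (c) the domain is convex and the direction of reflection is constant. The counterexample for oblique reflection in [5] instead has a discontinuous reflection field.

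## 3. Proofs of Theorems 1 and 2

Let $(\ell,u)$ be any admissible pair with $\ell_T\le0\le u_T$. Say that $k$ solves $SP(\ell,u)$ if it is bounded and right-continuous, $k_T=0$, $\ell\le k\le u$, and for $s<t$,
$$\inf_{[s,t)}(k-\ell)>0\Rightarrow k_s\le k_t,\qquad\inf_{[s,t)}(u-k)>0\Rightarrow k_s\ge k_t .$$
This is a backward version of the extended Skorokhod problem [4]. Formulas like (8) below appear for more regular barriers in [4, 8, 14].

**Lemma 5.** *Put $\hat\ell=\ell$ on $[0,T)$ and $\hat\ell_T=0$. The unique solution of $SP(\ell,u)$ is*
$$k_t=\sup_{v\in[t,T]}\min\Big\{\hat\ell_v,\ \inf_{[t,v]}u\Big\}. \tag{8}$$
*It is continuous if $\ell,u$ are. If $k'$ solves $SP(\ell',u')$, and $\ell\le\ell'+\delta$ and $u\le u'+\delta$ on $[s,T]$ for some $\delta\ge0$, then $k_s\le k'_s+\delta$.*

*Proof.* We first prove the last assertion, which implies uniqueness. Put $D=k-k'-\delta$ and suppose $D_s>0$. Since $D$ is right-continuous and $D_T\le0$, the time $t=\inf\{v>s:D_v\le D_s/2\}$ satisfies $t>s$ and $D_t\le D_s/2$. On $[s,t)$, both $k-\ell$ and $u'-k'$ are at least $D>D_s/2$. Hence $k_s\le k_t$ and $k'_s\ge k'_t$. This gives $D_t\ge D_s$, a contradiction.

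Now define $k$ by (8). Then $k_T=0$ and $\ell\le k\le u$. For $s<t$, splitting the supremum at $t$ gives
$$k_t\wedge\inf_{[s,t)}u\ \le\ k_s\ \le\ k_t\vee\sup_{[s,t)}\ell. \tag{9}$$
In particular $|k|\le\|\phi\|_\infty$, where $\phi$ is a continuous function between the barriers.

Suppose $k-\ell\ge\delta>0$ on $[s,t)$, and let $M=\sup_{[s,t)}k$. Applying (9) at each point of $[s,t)$ gives $M\le k_t\vee(M-\delta)$. Hence $k_s\le M\le k_t$. The other implication is symmetric.

For right-continuity, let $k_*\le k^*$ be the lower and upper right limits at $s<T$. Applying (9) to pairs of points decreasing to $s$ gives $k^*\le k_*\vee\phi_s$ and $k_*\ge k^*\wedge\phi_s$. These force $k_*=k^*=:k_{s+}$. Since $\ell\le k$ and $\ell$ is lower semicontinuous, $\lim_{t\downarrow s}\sup_{[s,t)}\ell\le k_{s+}$. So (9) gives $k_s\le k_{s+}$. Symmetrically, $k_s\ge k_{s+}$.

If the barriers are continuous, letting $s\uparrow t$ in (9) gives left-continuity. ∎

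**Proof of Theorem 1.** As in [10, 11], we separate the deterministic shift from an ordinary BSDE. We then iterate on the shift alone. For bounded right-continuous $k$, let $(X^k,Z^k)$ solve
$$X^k_t=\xi+\int_t^Tf(s,X^k_s+k_s,Z^k_s)\,ds-\int_t^TZ^k_s\,dB_s .$$
The processes $\pm(X^k-X^{k'})$ are subsolutions of the BSDE with terminal value $0$ and driver $\lambda(|y|+|z|+|k_s-k'_s|)$. That BSDE has a deterministic solution, and comparison gives
$$\|X^k_t-X^{k'}_t\|_\infty\le\Lambda\int_t^T|k_s-k'_s|\,ds,\qquad\Lambda=\lambda e^{\lambda T}. \tag{10}$$

For $X'\in\mathcal S^2$ with $X'_T=\xi$, let $\Gamma(X')$ solve $SP(\rho_\cdot(X'_\cdot),\sigma_\cdot(X'_\cdot))$. By (2) and Lemma 5,
$$|\Gamma(X')_t-\Gamma(X'')_t|\le\sup_{s\ge t}\|X'_s-X''_s\|_\infty. \tag{11}$$
A triple is a solution exactly when $k=K_T-K$ satisfies $k=\Gamma(X^k)$ and $(Y,Z)=(X^k+k,Z^k)$. By (10) and (11), the $j$-th iterate of $k\mapsto\Gamma(X^k)$ is Lipschitz in the supremum norm with constant $(\Lambda T)^j/j!$. So there is exactly one fixed point.

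Continuity follows from Lemma 5. If also $\ell<u$, the relatively open sets $\{k>\ell\}$ and $\{k<u\}$ cover $[0,T]$. The function $K$ is locally nonincreasing on the first and locally nondecreasing on the second. This proves the remaining assertions. ∎

**Proof of Theorem 2.** *Reduction.* For $X'$ as above, let $\Gamma_n(X')$ solve
$$y_t=n\int_t^T\pi_s(X'_s+y_s)\,ds .$$
The function $(s,m)\mapsto\pi_s(X'_s+m)$ is Borel and locally bounded, and it is continuous and nonincreasing in $m$. It is positive exactly when $m<\rho_s(X'_s)$, and negative exactly when $m>\sigma_s(X'_s)$. Hence the equation has a unique solution, which is bounded uniformly in $n$, and it obeys the comparison principle.

If $\|X'_s-X''_s\|_\infty\le\delta$ on $[t,T]$, monotonicity makes $\Gamma_n(X'')+\delta$ a supersolution for $X'$ on that interval. So (11) holds for $\Gamma_n$. The fixed point argument then gives a unique solution $Y^n=X^{k^n}+k^n$.

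Use the notation (6), and put $\tilde k^n=\Gamma_n(X)$. Then
$$|k^n_t-k_t|\le|\tilde k^n_t-k_t|+\Lambda\int_t^T|k^n_s-k_s|\,ds .$$
By Gronwall's lemma, dominated convergence, (10) and the standard estimate, it suffices to prove the claims for $\tilde k^n-k$.

*Pointwise convergence.* Let $c<k_t$. By (8) there is $v\ge t$ with $\hat\ell_v>c$ and $u>c$ on $[t,v]$. We claim that $\tilde k^n_v\ge c$ for large $n$. This is clear if $v=T$.

If $v<T$, semicontinuity gives $\pi_s(X_s+c)\ge\gamma>0$ on some interval $[v,v+\theta]$. Going backward through this interval, $\tilde k^n$ increases at speed at least $n\gamma$ while it is below $c$. This proves the claim.

The constant $c$ is a subsolution on $[t,v]$, so $\tilde k^n_t\ge c$ for large $n$. Thus $\liminf_n\tilde k^n_t\ge k_t$. The same argument applied to $-k$, which solves $SP(-u,-\ell)$, gives $\limsup_n\tilde k^n_t\le k_t$.

*Continuous barriers.* For $\delta,\theta>0$ put
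$$\gamma(\delta)=\min_t\min\{\pi_t(X_t+\ell_t-\delta),\,-\pi_t(X_t+u_t+\delta)\}>0,$$
$$g_t=\frac1\theta\int_t^{t+\theta}u_{s\wedge T}\,ds+\omega(\theta)+\delta .$$
Then $\delta\le g-u\le2\omega(\theta)+\delta$ and $|g'|\le\omega(\theta)/\theta$. So $g$ is a supersolution once $n\gamma(\delta)\ge\omega(\theta)/\theta$. With the symmetric lower bound, $\tilde k^n$ then stays within $2\omega(\theta)+\delta$ of $[\ell,u]$.

The function $\tilde k^n$ solves $SP(\ell\wedge\tilde k^n,u\vee\tilde k^n)$. Lemma 5 therefore gives $\|\tilde k^n-k\|_\infty\le2\omega(\theta)+\delta$, which proves uniform convergence. For the shift penalty $\gamma(\delta)=\delta$. Taking $\theta=1/n$ and $\delta\downarrow\omega(1/n)$ gives
$$\|\tilde k^n-k\|_\infty\le3\,\omega(1/n). \tag{12}$$
∎

## 4. Estimates for particle systems

### 4.1 The scalar problem

Let $\mathfrak l\le\mathfrak u$ be continuous adapted barriers. A process $S\in\mathcal S^2$ solves the *scalar problem of level $n$* if $dS=-dA+\zeta\,d\mathbf B$, where $\int_0^T|\zeta|^2dt<\infty$ a.s., $A$ is continuous, adapted and of finite variation, and:

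- for $n<\infty$, $dA=n[(\mathfrak l-S)^+-(S-\mathfrak u)^+]\,dt$;
- for $n=\infty$, $\mathfrak l\le S\le\mathfrak u$, with $dA^+$ carried by $\{S=\mathfrak l\}$ and $dA^-$ by $\{S=\mathfrak u\}$.

We use the following known result for $n=\infty$. If $\mathfrak l,\mathfrak u\in\mathcal S^2$ and $\mathfrak l<\mathfrak u$ at all times, there is a solution for every terminal value in $[\mathfrak l_T,\mathfrak u_T]$ [9]. For $\mathfrak u=+\infty$, the same holds with square integrable terminal value [6].

Write $|A|_t$ for total variation.

**Lemma 6.** *(i) Let $S,S'$ solve scalar problems of the same level, and put $\Theta=|\mathfrak l-\mathfrak l'|\vee|\mathfrak u-\mathfrak u'|$. Then*
$$|S_t-S'_t|\le E_t\Big[|S_T-S'_T|\vee\sup_{s\ge t}\Theta_s\Big].$$

*(ii) Suppose $V\in\mathcal S^2$, $\zeta\in\mathcal H^2$ and $dV=-dA+\zeta\,d\mathbf B$. Put $V_*=\sup_t|V_t|$ and $Q=(\int_0^T|\zeta|^2dt)^{1/2}$. For $r=1,2$ and a universal constant $C$,*
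$$\|Q\|_r\le C\|V_*\|_r+C\|V_*\|_r^{1/2}\,\big\||A|_T\big\|_r^{1/2}.$$

*Proof.* (i) Let $\tau=\inf\{s\ge t:S_s-S'_s\le\Theta_s\}\wedge T$. On $[t,\tau)$ we have $\mathfrak l-S<\mathfrak l'-S'$ and $\mathfrak u-S<\mathfrak u'-S'$. At every level, this implies $dA\le dA'$. So $S-S'$ is a submartingale on $[t,\tau]$, and $S_t-S'_t\le E_t[S_\tau-S'_\tau]$. Now exchange $S$ and $S'$.

(ii) Itô's formula gives
$$Q^2\le V_*^2+2V_*|A|_T-2\int_0^TV\zeta\,d\mathbf B .$$
For $r=2$, take expectations. For $r=1$, take square roots first and use the Burkholder–Davis–Gundy bound $E|\int V\zeta\,d\mathbf B|^{1/2}\le C(EV_*\,EQ)^{1/2}$. Then absorb $EQ$ by Young's inequality. ∎

### 4.2 A dimension-free energy bound

The reflection in (7) is oblique, and its domain may be neither smooth nor convex. The following lemma provides an energy estimate nonetheless.

**Lemma 7.** *Assume (P). On an interval $[t_0,t_1]\subset[0,T]$, suppose*
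$$d\mathbf Y=-F\,dt-\mathbf 1\,dA+\mathbf Z\,d\mathbf B,$$
*where $\mathbf Y\in\mathcal S^2$, $F\in\mathcal H^2$, $\int|\mathbf Z|_N^2dt<\infty$ a.s., and $A$ is continuous, adapted and of finite variation. Suppose $dA^+$ is carried by $\{\rho_t(\mathbf Y_t)\ge0\}$ and $dA^-$ by $\{\sigma_t(\mathbf Y_t)\le0\}$. There are $C$ and $\beta_0\ge1$, independent of $N$, such that for $\beta\ge\beta_0$ and $t\in[t_0,t_1]$,*
$$\begin{aligned}&e^{\beta t}|\mathbf Y_t|_N^2+E_t\int_t^{t_1}e^{\beta s}\big[(|\mathbf Y_s|_N^2+|\mathbf Z_s|_N^2)\,ds+d|A|_s\big]\\&\qquad\le C\,E_t\Big[e^{\beta t_1}(1+|\mathbf Y_{t_1}|_N^2)+\frac1\beta\int_t^{t_1}e^{\beta s}|F_s|_N^2\,ds\Big].\end{aligned} \tag{13}$$

*Proof.* We build a Lyapunov function by sup-convolution, in the manner of Lasry and Lions [12]. Give $\mathbb R\times\mathbb R^N$ the Euclidean norm $|(t,y)|^2=t^2+|y|_N^2$, and write $\mathbf 1$ also for the unit vector $(0,\mathbf 1)$. Extend $\phi$ constantly in time outside $[0,T]$. It is $M$-Lipschitz, with $M$ independent of $N$.

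For $w=x+m\mathbf 1$ with $x\perp\mathbf 1$, define
$$G_0(w)=\max_{v\perp\mathbf 1}\big\{\phi(w+v)^2-5M^2|v|^2\big\}+(5M^2+1)|x|^2 .$$
Substituting $x'=x+v$ gives
$$G_0(w)-|w|^2=\max_{x'\perp\mathbf 1}\big\{\phi(x')^2-2m\phi(x')-5M^2|x'|^2+10M^2\langle x,x'\rangle\big\}.$$
This is a maximum of affine functions of $w$, so it is convex.

Let $v$ be a maximizer. Comparison with $v=0$ gives $5M^2|v|^2\le2M|\phi(w)||v|+M^2|v|^2$. Therefore
$$|\phi(w+v)-\phi(w)|\le M|v|\le|\phi(w)|/2 .$$
Two consequences follow. First,
$$\phi(w)^2\le G_0(w)-(5M^2+1)|x|^2\le\tfrac94\phi(w)^2 .$$
Since $m=\phi(x)-\phi(w)$, the function $1+G_0$ is comparable to $1+|w|^2$.

Second, wherever $G_0$ is differentiable, $\partial_{\mathbf 1}G_0(w)=-2\phi(w+v)$. This is at most $-\phi(w)$ when $\phi(w)\ge0$, and at least $-\phi(w)$ when $\phi(w)\le0$.

Let $G$ be the convolution of $1+G_0$ with a smooth even probability density supported in the ball of radius $\kappa/(2M)$. Then $G\ge1$ is smooth and comparable to $1+|w|^2$, and $G-|w|^2$ is convex. Convexity and quadratic growth give $|\nabla G|\le C_0G^{1/2}$. Moreover,
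$$\partial_{\mathbf 1}G\le-\kappa/2\ \text{ on }\{\phi\ge\kappa\},\qquad\partial_{\mathbf 1}G\ge\kappa/2\ \text{ on }\{\phi\le-\kappa\}.$$
All these constants are independent of $N$.

By (P) and the hypothesis on $A$, we have $-\partial_{\mathbf 1}G(t,\mathbf Y_t)\,dA\ge\frac\kappa2\,d|A|$. By Itô's formula, the finite variation part of $d(e^{\beta t}G(t,\mathbf Y_t))$ is therefore at least
$$e^{\beta t}\Big[\big(\beta G-C_0G^{1/2}(1+|F|_N)+|\mathbf Z|_N^2\big)dt+\tfrac\kappa2\,d|A|\Big].$$
For $\beta\ge4C_0$,
$$C_0G^{1/2}(1+|F|_N)\le\tfrac\beta2G+C_0^2\beta^{-1}|F|_N^2 .$$
Localize and take conditional expectations. Since $\mathbf Y\in\mathcal S^2$, the localization can be removed, which gives (13). ∎

Apply the lemma to a solution of (7), at any level, with $F^i=f^i(t,Y^i,Z^{ii})$. We have
$$|F|_N\le|\mathbf f^0|_N+\lambda(|\mathbf Y|_N+|\mathbf Z|_N),\qquad|\eta|\le C(1+|\boldsymbol\xi|_N).$$
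A large fixed $\beta$ lets us absorb the terms in $\mathbf Y$ and $\mathbf Z$. Uniformly in $N$ and $n$, we obtain
$$|\mathbf Y_t|_N^2+E_t\int_t^T\big[(|\mathbf Z|_N^2+|F|_N^2)\,ds+d|K^N|\big]\le C\,E_t\Big[1+|\boldsymbol\xi|_N^2+\int_t^T|\mathbf f^0|_N^2\,ds\Big]. \tag{14}$$

## 5. Proof of Theorem 3

Constants in this section do not depend on $N$, on $n$, or on the chosen solution.

Use the notation (6). By translation, (C) also holds at the points $(t,\operatorname{Law}X_t)$. These form a continuous curve, so $\ell,u$ are continuous. Since $u-\ell\ge2\kappa$, Theorem 1 shows that $K$ is continuous and of bounded variation.

Put $\tilde k^\infty=k$. For every $n\le\infty$, the function $\tilde k^n$ solves the scalar problem of level $n$ with barriers $\ell,u$ and terminal value $0$.

**Step 1: the common shift.** Solve (7) for $K_t^N$, square, and average over $i$. By (14), $\sup_tE|K^N_t|^2\le C$. Define
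$$S_t=E_t[\eta+K^N_T]-K^N_t,\qquad dS=-dK^N+\sum_j\zeta^j\,dB^j,\qquad V=S-k .$$
Then
$$E\int_0^T\Big(V_t^2+\sum_j|\zeta_t^j|^2\Big)dt\le C. \tag{15}$$

Put $X^i=Y^i-S$, $\bar X^i=\bar Y^i-k$ and $D^i=X^i-\bar X^i$. Thus $Y^i-\bar Y^i=D^i+V$. The process $S$ solves the scalar problem of level $n$ with barriers $\rho_t(\mathbf X_t)$ and $\sigma_t(\mathbf X_t)$.

With $H^{ij}=Z^{ij}-\zeta^j-1_{\{i=j\}}\bar Z^i$, we have $D^i_T=0$ and
$$-dD^i=\varphi^i\,dt-H^i\,d\mathbf B,\qquad|\varphi^i|\le\lambda\big(|D^i|+|H^{ii}|+|V|+|\zeta^i|\big). \tag{16}$$
Only the $i$-th component of $\zeta$ appears here.

**Step 2: splitting the error.** Let $(U,\zeta')$ and $(I^i,J^i)$ solve the following BSDEs with terminal value zero:
$$-dU=\lambda(U+|V|)\,dt-\zeta'\,d\mathbf B,$$
$$-dI^i=\lambda\big(|I^i|+|J^{ii}|+|\zeta^i|+|\zeta'^{\,i}|\big)dt-J^i\,d\mathbf B .$$
Thus $U_t=E_t\int_t^T\lambda e^{\lambda(s-t)}|V_s|\,ds\ge0$.

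For the driver $\lambda(|y|+|z^i|+|V|+|\zeta^i|)$, the process $U+I^i$ is a supersolution and $\pm D^i$ are subsolutions. Hence
$$|D^i|\le U+I^i. \tag{17}$$
The standard estimate and (15) give $E\int_0^T\sum_j|\zeta'^{\,j}|^2dt\le C$. A second application gives
$$\frac1N\sum_iE\sup_t|I^i_t|^2\le\frac CN\,E\int_0^T\sum_i\big(|\zeta^i|^2+|\zeta'^{\,i}|^2\big)dt\le\frac CN. \tag{18}$$

**Step 3: closing the estimate.** Define
$$\mathcal E=\sup_t\max_\pm\Big(|\rho_t(\bar{\mathbf X}_t\pm\mathbf I_t)-\ell_t|\vee|\sigma_t(\bar{\mathbf X}_t\pm\mathbf I_t)-u_t|\Big).$$
Since $\rho,\sigma$ are monetary, (17) implies
$$|\rho_t(\mathbf X_t)-\ell_t|\vee|\sigma_t(\mathbf X_t)-u_t|\le U_t+\mathcal E .$$
Also $|\eta|\le\mathcal E$, because $\ell_T\le0\le u_T$. Lemma 6(i) and (12) now give
$$|V_t|\le3\omega(1/n)+E_t\Big[\mathcal E+\sup_{s\ge t}U_s\Big].$$
Two applications of Doob's inequality yield
$$E\sup_{s\ge t}V_s^2\le C\Big(\omega(1/n)^2+E\mathcal E^2+\int_t^TEV_s^2\,ds\Big).$$
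By Gronwall's lemma, (17) and (18),
$$E\sup_tV_t^2+\frac1N\sum_iE\sup_t|Y^i_t-\bar Y^i_t|^2\le C\big(\omega(1/n)^2+E\mathcal E^2+N^{-1}\big). \tag{19}$$

**Step 4: the sampling error.** Fix $\delta>0$. By (C), compactness of $[0,T]$ and the growth bound in (P), there is $C_\delta$ such that for all $t$ and $\mu$,
$$|\rho_t(\mu)-\ell_t|\vee|\sigma_t(\mu)-u_t|\le\delta+C_\delta\,\mathcal W_2(\mu,\operatorname{Law}X_t).$$
Let
$$w_N^2=E\,\mathcal W_2^2\Big(\frac1N\sum_i\delta_{\bar X^i},\operatorname{Law}X\Big),$$
where the distance is taken between laws on $C[0,T]$. Since $X\in\mathcal S^2$, the law of large numbers and uniform integrability give $w_N\to0$. By (18),
$$\|\mathcal E\|_2\le\inf_{\delta>0}\big\{\delta+C_\delta(w_N+CN^{-1/2})\big\}.$$
The right side tends to zero and does not depend on $n$ or on the solution. Define $\varepsilon_N$ to be this quantity plus $N^{-1/2}$.

In the bi-Lipschitz case, the equations defining $\rho_t$ and $\ell_t$ give
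$$|\rho_t(\bar{\mathbf X}_t\pm\mathbf I_t)-\ell_t|\le C|\mathbf I_t|_N+C|G^N_t|,$$
where
$$G^N_t=\frac1N\sum_ih_1(\bar X^i_t+\ell_t)-Eh_1(X_t+\ell_t).$$
Let $\epsilon_i$ be independent random signs. The contraction principle [13, Theorem 4.12] states that, for bounded $\mathcal A\subset\mathbb R^N$ and 1-Lipschitz $h$ with $h(0)=0$,
$$E\sup_{x\in\mathcal A}\Big|\sum_i\epsilon_ih(x_i)\Big|^2\le4\,E\sup_{x\in\mathcal A}\Big|\sum_i\epsilon_ix_i\Big|^2 .$$
Symmetrize, and apply this to a multiple of $h_1-h_1(0)$, conditionally on the paths. We obtain
$$E\sup_t|G^N_t|^2\le C\,E\sup_t\Big|\frac1N\sum_i\epsilon_i(\bar X^i_t+\ell_t)\Big|^2\le\frac CN .$$
For the last inequality, write $\bar X^i_t+\ell_t$ as the sum of the bounded function $X_0+\ell_t$, a time integral, and a stochastic integral. Both integrands are in $\mathcal H^2$. Apply the Cauchy–Schwarz and Doob inequalities and the orthogonality of the signs.

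The same argument applies to $\sigma$. Hence $E\mathcal E^2\le C/N$, and we may take $\varepsilon_N=N^{-1/2}$.

**Step 5: $Z$ and $K$.** By (15), (16), (19) and the standard estimate,
$$E\int_0^T|\mathbf H|_N^2\,dt\le C\Delta^2 .$$
Next, $dV=-d(K^N-K)+\zeta\,d\mathbf B$. The variation $|K^N|_T$ is bounded in $L^1$ by (14). In the one-sided case it equals $K_T^N$, which is bounded in $L^2$. Lemma 6(ii) therefore gives
$$\Big\|\Big(\int_0^T|\zeta|^2dt\Big)^{1/2}\Big\|_r\le C\Delta^{1/2}.$$
The rows of $\mathbf Z-\bar{\mathbf Z}$ are $H^i+\zeta$, and $K^N_t-K_t=V_0-V_t+\int_0^t\zeta\,d\mathbf B$. The Burkholder–Davis–Gundy inequality completes the proof. ∎

## 6. Proof of Theorem 4

For a frozen driver we use the reduction to a scalar problem from [2, 17]. Fix an interval $[t_0,t_1]$ and a vector $\theta\in L^2(\mathcal F_{t_1})$ satisfying the constraint at time $t_1$. Given an $\mathbb R^N$-valued $F\in\mathcal H^2$, put
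$$\mathbf X_t=E_t\Big[\theta+\int_t^{t_1}F_s\,ds\Big],\qquad d\mathbf X=-F\,dt+\mathbf H\,d\mathbf B .$$
Let $(S,\zeta,A)$ solve the scalar problem of level $\infty$ with barriers $\rho_t(\mathbf X_t),\sigma_t(\mathbf X_t)$ and $S_{t_1}=0$. It exists by (P) and §4.1, and is unique by Lemma 6(i). Define
$$\mathbf Y=\mathbf X+S\mathbf 1,\qquad Z^{ij}=H^{ij}+\zeta^j,\qquad(\mathcal TF)^i_t=f^i(t,Y^i_t,Z^{ii}_t).$$
Lemma 7 shows that $\mathbf Z$ and $\mathcal TF$ belong to $\mathcal H^2$. Solutions on $[t_0,t_1]$ with terminal value $\theta$ correspond exactly to fixed points of $\mathcal T$.

In this section constants may depend on $N$.

### 6.1 Smooth constraints: proof of (a)

By (14), there is $M_0$ such that every solution of (7) on any interval $[t_0,T]$, with driver process $F$, satisfies
$$|\mathbf Y_t|_N\le M_0,\qquad E_t\int_t^T|F|_N^2\,ds\le M_0^2. \tag{20}$$
Suppose $|\theta|_N\le M_0$ and $\varepsilon=t_1-t_0\le1/\beta_0$. We use the complete norm
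$$\|F\|_*^2=\sup_{t\in[t_0,t_1]}\Big\|E_t\int_t^{t_1}|F|_N^2\,ds\Big\|_\infty ,$$
and its analogue for other integrands.

*An invariant ball.* Taking $\beta=1/\varepsilon$ in (13) gives
$$\|\mathbf Y\|_\infty^2+\|\mathbf Z\|_*^2\le C(1+M_0^2+\varepsilon\|F\|_*^2).$$
Hence there is $M_1\ge M_0$, independent of $\varepsilon$, such that $\|\mathcal TF\|_*\le M_1$ whenever $\varepsilon\|F\|_*^2\le1$. For $\varepsilon\le M_1^{-2}$, the ball $\{\|F\|_*\le M_1\}$ is invariant. On this ball, $\|\mathbf Y\|_\infty+\|\mathbf Z\|_*\le C$.

*Contraction.* Take $F,F'$ in the ball, write $\delta$ for differences, and put $a=\sqrt\varepsilon\,\|\delta F\|_*$. Then $E_t\int_t^{t_1}|\delta F|_N\,ds\le a$, so $|\delta\mathbf X|_N\le a$. Itô's formula for $|\delta\mathbf X|_N^2$ gives $\|\delta\mathbf H\|_*^2\le2a^2$. By (2) and Lemma 6(i), $\|\delta\mathbf Y\|_\infty\le Ca$.

To estimate $\delta\zeta$, we flatten the boundary. Put $\psi=-\rho/(\sigma-\rho)$, or $\psi=-\rho$ in the one-sided case. This function is $C^3$. Its derivative $\partial_{\mathbf 1}\psi$ equals $1/(\sigma-\rho)$, or $1$ in the one-sided case, so it has a positive lower bound on bounded sets.

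The process $\Psi=\psi(t,\mathbf Y)$ satisfies
$$d\Psi=b\,dt-\partial_{\mathbf 1}\psi\,dA+\Sigma\,d\mathbf B,$$
where
$$\Sigma=\nabla_y\psi\,\mathbf Z,\qquad b=\partial_t\psi-\nabla_y\psi\cdot F+\tfrac12\operatorname{tr}(D_y^2\psi\,\mathbf Z\mathbf Z^\top).$$
It takes values in $[0,1]$, or in $[0,\infty)$ in the one-sided case. It equals $0$ where $dA^+$ acts and $1$ where $dA^-$ acts. Therefore $\delta\Psi\,dA\le0\le\delta\Psi\,dA'$.

Since $\delta\Psi_{t_1}=0$, Itô's formula for $(\delta\Psi)^2$ gives
$$E_t\int_t^{t_1}|\delta\Sigma|^2ds\le2\|\delta\Psi\|_\infty\,E_t\int_t^{t_1}|\delta b|\,ds .$$
We have $\|\delta\Psi\|_\infty\le Ca$ and
$$|\delta b|\le C\Big[|\delta\mathbf Y|_N(1+|F|_N+|\mathbf Z|_N^2)+|\delta F|_N+(|\mathbf Z|_N+|\mathbf Z'|_N)|\delta\mathbf Z|_N\Big].$$
The conditional Cauchy–Schwarz inequality now gives $\|\delta\Sigma\|_*^2\le Ca(a+\|\delta\mathbf Z\|_*)$.

On the other hand,
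$$\delta\Sigma=\partial_{\mathbf 1}\psi(t,\mathbf Y)\,\delta\zeta+\nabla_y\psi(t,\mathbf Y)\,\delta\mathbf H+\delta(\nabla_y\psi)\,\mathbf Z' .$$
Solving for $\delta\zeta$ yields $\|\delta\mathbf Z\|_*\le C(\|\delta\Sigma\|_*+a)$. The two bounds together imply $\|\delta\mathbf Z\|_*\le Ca$. Hence
$$\|\mathcal TF-\mathcal TF'\|_*\le C\sqrt\varepsilon\,\|F-F'\|_* .$$

So $\mathcal T$ is a contraction for small $\varepsilon$, uniformly in $t_1$ and $\theta$. Solve backward on consecutive intervals of equal small length. By (20), each new terminal value is again bounded by $M_0$, which gives a solution on $[0,T]$. Also by (20), the driver of any solution lies in the ball on each interval. This gives uniqueness. ∎

### 6.2 Markovian data: proof of (b)

Take $[t_0,t_1]=[0,T]$ and $\theta=\boldsymbol\xi+\eta\mathbf 1$. Let $\mathcal M\subset\mathcal H^2$ be the closed subspace of processes $F$ such that $F_t$ is a function of $\mathbf B_t$ for almost every $t$.

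*The map $\mathcal T$ preserves $\mathcal M$.* Let $F\in\mathcal M$. By the Markov property, $\mathbf X_t$ is a function of $\mathbf B_t$.

Fix $t>0$. Let $\mathbf B'$ agree with $\mathbf B$ on $[t,T]$, and be a conditionally independent Brownian bridge from $0$ to $\mathbf B_t$ on $[0,t]$. The corresponding scalar solutions $S,S'$ have the same barriers on $[t,T]$ and the same terminal value. The proof of Lemma 6(i) applies in the joint filtration on $[t,T]$ and gives $S_t=S'_t$. These variables are conditionally independent given $\mathbf B_t$. So $S_t$, and hence $\mathbf Y_t$, is a function of $\mathbf B_t$.

The integral $\int_s^t\mathbf Z\,dv$ is the covariation of $\mathbf Y$ and $\mathbf B$ on $[s,t]$. It is therefore measurable with respect to $\sigma(\mathbf B_v:s\le v\le t)$. By Lebesgue differentiation, for almost every $t$, $\mathbf Z_t$ is measurable with respect to the intersection of these completed $\sigma$-fields over $s<t$. By time inversion and Blumenthal's zero-one law, this intersection is $\sigma(\mathbf B_t)$ up to null sets. Thus $\mathcal TF\in\mathcal M$.

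*An invariant ball.* Put $\|F\|_\beta^2=E\int_0^Te^{\beta t}|F|_N^2\,dt$. For large $\beta$, (13) gives
$$\|\mathcal TF\|_\beta^2\le C_\beta+\tfrac12\|F\|_\beta^2 .$$
So $\mathcal T$ preserves the ball $\{F\in\mathcal M:\|F\|_\beta^2\le2C_\beta\}$. This ball is convex, and it is compact and metrizable in the weak topology.

*Weak continuity.* The operator $F\mapsto(E_t\int_t^TF_s\,ds)_t$ is compact on $\mathcal M$. To see this, expand $F_s$ in the normalized Hermite polynomials $\mathrm{He}_\nu(\mathbf B_s/\sqrt s)$. For $t<s$,
$$E_t\,\mathrm{He}_\nu(\mathbf B_s/\sqrt s)=(t/s)^{|\nu|/2}\,\mathrm{He}_\nu(\mathbf B_t/\sqrt t).$$
The operator is thus an orthogonal direct sum of integral operators on $L^2(0,T)$ with kernels $(t/s)^{|\nu|/2}1_{\{t<s\}}$. Their Hilbert–Schmidt norms tend to zero as $|\nu|\to\infty$, and each degree occurs finitely often. This proves compactness.

Let $F^m\rightharpoonup F$ in the ball. Then $\mathbf X^m\to\mathbf X$ in $\mathcal H^2$. Itô's formula and the Burkholder–Davis–Gundy inequality give
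$$\|\mathbf X^m-\mathbf X\|_{\mathcal S^2}^2+\|\mathbf H^m-\mathbf H\|_{\mathcal H^2}^2\le C\,E\int_0^T|\mathbf X^m-\mathbf X|_N|F^m-F|_N\,dt\longrightarrow0 .$$
By (2), Lemma 6(i) and Doob's inequality, $S^m\to S$ in $\mathcal S^2$. The expectations $E|A^m|_T$ are bounded by (13), so Lemma 6(ii) gives $\zeta^m\to\zeta$ in $L^1(dt\otimes P)$.

It follows that $\mathcal TF^m\to\mathcal TF$ in $L^1(dt\otimes P)$. The sequence is bounded in $\mathcal H^2$, so it also converges weakly there. The Schauder–Tychonoff theorem now gives a fixed point. ∎

### 6.3 Non-uniqueness: proof of (c)

We construct one solution for each nonconstant pattern of signs of the particles.

Let $m_0$ be a large integer. For $m\ge1$ put
$$\tau_m=(m+m_0)^{-3/2},\qquad t_m=\tau_1+\dots+\tau_m,\qquad\gamma_m=\frac{B_{t_m}-B_{t_{m-1}}}{\sqrt{\tau_m}},$$
with $t_0=0$. Let $T=\lim t_m\le2m_0^{-1/2}$. Define $\alpha_t=\sin\gamma_m$ on $[t_m,t_{m+1})$ for $m\ge1$, and $\alpha_t=0$ elsewhere.

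For $\vartheta\in[0,1]$, let $E^\vartheta$ denote expectation under the measure for which $B$ has drift $\vartheta$. The process $X^\vartheta_t=E^\vartheta_t\int_t^T\alpha_s\,ds$ solves
$$-dX^\vartheta=(\alpha+\vartheta\chi^\vartheta)\,dt-\chi^\vartheta\,dB,\qquad X^\vartheta_T=0 .$$
We have $\int_0^T\alpha\,ds=\sum_m\tau_{m+1}\sin\gamma_m$. Hence, for $t\in[t_{m-1},t_m)$,
$$\chi^\vartheta_t=\tau_{m+1}\tau_m^{-1/2}E^\vartheta_t\cos\gamma_m,\qquad\text{so}\quad|\chi_t^\vartheta|\le1 .$$
On the same interval, splitting the integral at $t_{m+1}$ gives
$$|X^\vartheta_t-\mu_m(\vartheta)|\le2\tau_m,\qquad\mu_m(\vartheta)=e^{-1/2}\sum_{l>m}\tau_{l+1}\sin(\vartheta\sqrt{\tau_l}). \tag{21}$$
For an absolute constant $c>0$ and all $\vartheta\in[0,1]$,
$$\mu_m'(\vartheta)\ge e^{-1/2}\cos(1)\sum_{l>m}\tau_{l+1}\sqrt{\tau_l}\ge c\,(m+m_0)^{-5/4}. \tag{22}$$
Choose $m_0$ so large that $c\,m_0^{1/4}>16N^2$.

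Let $\mathcal J$ be a nonempty proper subset of $\{1,\dots,N\}$, and put $W=2N-|\mathcal J|$. Define $w_i=1/W$ for $i\in\mathcal J$ and $w_i=2/W$ otherwise. These weights sum to one. Let $(X^i,\chi^i)$ be the copy of $(X^\vartheta,\chi^\vartheta)$ driven by $B^i$, with $\vartheta=1-w_i$. Set
$$Y^i=X^i-\sum_jw_jX^j,\qquad Z^{ij}=(1_{\{i=j\}}-w_j)\chi^j,$$
$$dK^N=\Big(2-\sum_jw_j(\alpha^j+Z^{jj})\Big)dt .$$
Since $|\alpha^j|\le1$ and $|Z^{jj}|\le1$, the process $K^N$ is nondecreasing. Since $Z^{ii}=(1-w_i)\chi^i$,
$$-dY^i=(\alpha^i+Z^{ii}-2)\,dt+dK^N-\sum_jZ^{ij}\,dB^j,\qquad Y^i_T=0 .$$
This is (7), because $\eta=0$.

It remains to check the constraint. The parameter $1-w_i$ is larger on $\mathcal J$ than off $\mathcal J$, by $1/W\ge1/(2N)$. Every weight is at least $1/(2N)$. Write $Y^i=\sum_jw_j(X^i-X^j)$. For $i\in\mathcal J$ and $t\in[t_{m-1},t_m)$, (21) and (22) give
$$Y^i_t\ge\frac c{4N^2}(m+m_0)^{-5/4}-4(m+m_0)^{-3/2}>0 .$$
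In the same way, $Y^i_t<0$ for $i\notin\mathcal J$ and $t<T$. Consequently, for all $t$,
$$\sum_i\min(Y^i_t,2Y^i_t)=W\sum_iw_iY^i_t=0 .$$
The constraint holds with equality at all times, so the Skorokhod condition holds as well. Different sets $\mathcal J$ give different sign patterns. This yields $2^N-2$ distinct solutions. ∎
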